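# Sharp bounds on the Brenier map onto a log-concave measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be the Brenier map from the standard Gaussian measure on $\mathbb R^d$ onto an arbitrary isotropic log-concave measure. We prove that $\|\nabla T(x)\|\le C(d^{1/3}+|x|)$ and that both terms are optimal. This establishes, in a stronger form, an estimate proposed by Colombo and Fathi. We also prove that the spectrum of $\nabla T$ is subgaussian, with a constant controlled by the Poincaré constant of the target. Together with the recent solution of the Kannan–Lovász–Simonovits conjecture, this gives the optimal bound $\int\|\nabla T\|\,d\gamma\le C\sqrt{\log 2d}$. Under a logarithmic Sobolev inequality, $\nabla T$ grows at most logarithmically, and such growth does occur.

## 1. Introduction

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. Let $\mu=e^{-V}dy$ be a log-concave probability measure, with $V:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ convex. The Brenier map $T=\nabla\varphi$ is the unique gradient of a convex function that pushes $\gamma$ to $\mu$.

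We write $\|\cdot\|$ for the operator norm, and $c,C$ for positive universal constants. The Poincaré and logarithmic Sobolev constants are the best constants in
$$\operatorname{Var}_\mu f\le C_P\int|\nabla f|^2d\mu,\qquad \operatorname{Ent}_\mu f^2\le 2C_{LS}\int|\nabla f|^2d\mu .$$
They satisfy $\|\operatorname{Cov}\mu\|\le C_P\le C_{LS}$. The measure is *isotropic* if it is centered and $\operatorname{Cov}\mu=I$.

### The problem and previous results

Caffarelli's theorem [Ca] says that $T$ is $1$-Lipschitz if $\nabla^2V\succeq I$. Two questions arise when $V$ is merely convex.

*How large is $\nabla T$ at a typical point?* E. Milman [M1] showed that $\int\|\nabla T\|\,d\gamma\ge c\sqrt{C_P}$. The problem of bounding such integrals from above was raised by Milman and Kolesnikov; see [K1, §4] and [K2, §7]. For isotropic product measures the integral is $O(\sqrt{\log 2d})$, which Colombo and Fathi [CF] single out as a satisfactory bound.

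*How fast can $\nabla T$ grow?* Colombo and Fathi proposed, for isotropic $\mu$, the estimate
$$\|\nabla T(x)\|\le C\sqrt{d+|x|^2}.\tag{1}$$

The best previous results known to me are the following.

- Colombo and Fathi proved $|T(x)|\le C(d+|x|^2)$; see [Fa] for extensions. Assuming also $c_2(d+|y|)^{-1}I\preceq\nabla^2V(y)\preceq c_1I$, they obtained an $L^p$ version of (1) and the bound $\|\nabla T(x)\|\le C_{c_1,c_2}(d+|x|^2)^2$. If $\nabla V$ is bounded as well, the growth improves to $d^{4/3}+|x|^2$.
- Klartag and Kolesnikov [KK] proved that the logarithm of each eigenvalue of $\nabla T$ has variance at most $4$. This does not give the size of the eigenvalues.
- Gwóźdź [Gw] proved $\|\nabla T\|\le\operatorname{diam}(\operatorname{supp}\mu)/\sqrt{2\pi}$. For isotropic measures the diameter is at least $\sqrt d$.
- Mikulincer and Shenfeld [MS] obtained polylogarithmic averaged bounds for a different, non-optimal map defined on Wiener space.

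I know of no earlier general bound on $\int\|\nabla T\|\,d\gamma$ better than a power of $d$.

### New results

We answer both questions sharply, with no regularity or strict convexity assumption on $V$. For a symmetric matrix $M$, let $M_E$ denote its compression to a subspace $E$.

**Theorem 1.** *For every log-concave $\mu$, the map $T$ is locally Lipschitz. For every subspace $E$ of dimension $k\ge1$,*
$$\frac1k\int\operatorname{tr}\exp\Big(\frac{c\,[(\nabla T)_E]^2}{C_P(\mu)}\Big)\,d\gamma\le2 .$$
*In particular, $\int\|\nabla T\|\,d\gamma\le C\sqrt{C_P(\mu)\log 2d}$.*

The Kannan–Lovász–Simonovits (KLS) conjecture states that $C_P\le C$ for isotropic log-concave measures. It was recently proved by Bizeul, Klartag and Lehec [BKL, Theorem 1.1], building on work of Song and Zhang; see also [BK]. Hence, for isotropic $\mu$, the eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ of $\nabla T$ satisfy
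$$\gamma(\lambda_j\ge t)\le\frac{2d}{j}e^{-ct^2}\quad(t\ge0),\qquad \|\lambda_1\|_{L^p(\gamma)}\le C\sqrt{p+\log d}\quad(p\ge1).\tag{2}$$
These bounds are optimal up to constants for the product of two-sided exponential laws. Without the KLS theorem, Klartag's bound (F3) below gives $\int\|\nabla T\|\,d\gamma\le C\log 2d$.

**Theorem 2.** *If $\mu$ is log-concave and centered with $\operatorname{Cov}\mu\preceq I$, then almost everywhere*
$$\|\nabla T(x)\|\le C\big(d^{1/3}+|x|\big),\qquad |T(x)|\le C\big(d^{2/3}+|x|^2\big).$$
*The powers of $|x|$ are optimal. So are the powers of $d$: there are isotropic log-concave measures on $\mathbb R^d$ such that, for every fixed $\varepsilon>0$ and all large $d$,*
$$|T(0)|\ge c\,d^{2/3},\qquad \operatorname*{ess\,sup}_{|x|\le\varepsilon d^{1/3}}\|\nabla T(x)\|\ge c\,d^{1/3}.$$

In particular, (1) holds.

**Theorem 3.** *For every log-concave $\mu$, almost everywhere,*
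$$\|\nabla T(x)\|\le C\sqrt{C_{LS}(\mu)}\,\log(1+d+|x|).$$
*The growth in $|x|$ is optimal. The measure $\mu\propto e^{-\|y\|_\infty^2/2}dy$ on $\mathbb R^2$ has $C_{LS}<\infty$, and $\operatorname*{ess\,sup}_{|x|\le R}\|\nabla T(x)\|\ge c\log R$ for large $R$.*

Theorems 1–3 do not use the KLS theorem. It enters only in (2) and in the following consequence of (2).

Let $X$ be isotropic and log-concave, and let $G\sim\gamma$ be independent of $X$. Every smooth Lipschitz map $f$ into a finite-dimensional normed space $Y$ satisfies
$$\mathbb E\|f(X)-\mathbb Ef(X)\|_Y\le C\sqrt{\log 2d}\,\Big(\mathbb E\Big\|\sum_iG_i\,\partial_if(X)\Big\|_Y^2\Big)^{1/2}.$$
To see this, apply the Maurey–Pisier inequality [Pi] to $f\circ T$, extract $\|\nabla T\|$ by Gaussian comparison, and use Cauchy–Schwarz. The order is attained by the exponential product and the identity map into $\ell_\infty^d$.

### Method

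We use the diffusion of the Hessian metric $\nabla^2\varphi$, studied in [K3, KK]. Along this diffusion, the expectation of $\nabla T$ decreases at rate at most one. So $\nabla T$ is bounded by its mean plus a mixing time.

The curvature of the metric has no useful uniform positive lower bound. The key observation is that it still forces the second derivative of the entropy to dominate the *Euclidean Fisher information relative to $\mu$*. A density of entropy $H$ therefore mixes in time of order $\sqrt{C_PH}$.

To follow an eigendirection that varies from point to point, we use matrix-valued densities. Choosing a direction at every point then costs entropy at most $\log d$. Convexity of entropy along a diffusion goes back to Bakry and Émery [BE]. Matrix entropies, and a matrix version of their argument, appear in [CT, LJL].

## 2. Preliminaries

Besides interior elliptic regularity and basic convex analysis, we use the following results.

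**(F1)** [Ca] If $\nabla^2U\preceq\beta I$ and $\nabla^2W\succeq\alpha I\succ0$, the Brenier map from $e^{-U}$ to $e^{-W}$ is $\sqrt{\beta/\alpha}$-Lipschitz.

**(F2)** [M1, M2] For log-concave measures, exponential concentration is equivalent to the Poincaré inequality, and Gaussian concentration to the logarithmic Sobolev inequality, up to universal constants. Consequently, if $\nu\le2\mu$ are log-concave probability measures, then $C_P(\nu)\le C\,C_P(\mu)$ and $C_{LS}(\nu)\le C\,C_{LS}(\mu)$.

**(F3)** Let $\mu$ be log-concave and centered with $\operatorname{Cov}\mu\preceq I$. Then $C_P\le C\log 2d$ [Kl], and $\mu(|y|>Cs)\le e^{-s}$ for $s\ge\sqrt d$ [Pa].

**(F4)** [Bo] If $\mu$ is log-concave, $p=\mu(S)$ and $r>0$, then the boundary measure of $S$ satisfies
$$2r\,\mu^+(S)\ge p\log\tfrac1p+(1-p)\log\tfrac1{1-p}+\log\mu(|y|\le r).$$

**(F5)** [Li] For symmetric matrices $\xi,\eta$ and $\rho\succ0$, put
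$$q_\rho(\xi,\eta)=\int_0^\infty\operatorname{tr}\big[\xi(\rho+s)^{-1}\eta(\rho+s)^{-1}\big]ds .$$
This is the Hessian of $\Theta(\rho)=\operatorname{tr}(\rho\log\rho)$. The function $(\rho,\xi)\mapsto q_\rho(\xi,\xi)$ is jointly convex.

**(F6)** [Wa] On a complete weighted Riemannian manifold with nonnegative Bakry–Émery tensor, the heat semigroup satisfies, for bounded $f$,
$$P_tf(x)\le\log P_t(e^f)(x')+\frac{\operatorname{dist}(x,x')^2}{4t}.$$

### The diffusion

Call $\mu$ *regular* if $V$ is smooth, $\nabla^2V\succeq\delta I$ for some $\delta>0$, and all derivatives of $V$ of order at least two are bounded. **We assume that $\mu$ is regular until Section 5.** We write $\mathbb Ef=\int f\,d\gamma$, and $G$ denotes a vector with law $\gamma$.

Put $A=\nabla T$. By (F1), applied to $T$ and $T^{-1}$, both $A$ and $A^{-1}$ are bounded. The Monge–Ampère equation reads
$$\log\det A=V(T)-\tfrac12|x|^2-\tfrac d2\log2\pi.\tag{3}$$
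Its right side has gradient $O(1+|x|)$. Rescale the balls $B(x,(1+|x|)^{-1})$ to unit size. The interior $C^{2,\alpha}$ and Schauder estimates (see [Fi]) then show that $\varphi$ is smooth and that all its derivatives grow at most polynomially.

Define
$$Df=A^{-1}\nabla f,\qquad Lf=\operatorname{tr}(A^{-1}\nabla^2f)-\langle\nabla V(T),\nabla f\rangle .$$
Thus $Df$ is the gradient of $f$ in the variable $y=T(x)$. In particular,
$$\operatorname{Var}_\gamma f\le C_P\,\mathbb E|Df|^2,\qquad \operatorname{Ent}_\gamma f^2\le2C_{LS}\,\mathbb E|Df|^2,\tag{4}$$
where the constants are those of $\mu$. Integration by parts in $y$ gives
$$\mathbb E[h\,Lf]=-\mathbb E\langle A^{-1}\nabla f,\nabla h\rangle .$$
So $L$ is the weighted Laplacian of the complete metric $g=A$ with the measure $\gamma$. Let $P_t=e^{tL}$ be its symmetric Markov semigroup.

If $f$ is smooth and constant outside a compact set, each $L^jP_tf=P_tL^jf$ is bounded uniformly in $t$. Interior estimates on the same small balls show that all derivatives of $P_tf$ grow at most polynomially, uniformly in $t$. This justifies the differentiations and integrations by parts below.

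Put $Q_{ij}=\operatorname{tr}(A^{-1}\partial_iA\,A^{-1}\partial_jA)$, which is a Gram matrix, and $V''=\nabla^2V(T)$. Differentiating (3) twice gives, with $L$ acting entrywise,
$$LA=Q+AV''A-I\succeq-I.\tag{5}$$
Kolesnikov [K3] computed the Bakry–Émery tensor. As a bilinear form in the coordinates $x$, it is
$$\operatorname{Ric}=\tfrac14Q+\tfrac12\big(I+AV''A\big)\succeq\tfrac12I.\tag{6}$$
One can check this by expanding $\Gamma_2$ with the help of $L(A^{-1})=A^{-1}(2Q-LA)A^{-1}$. With $v=Df$, the result is $\Gamma_2(f)=|\nabla^2f-\frac12\partial_vA|_g^2+\operatorname{Ric}(v,v)$. Note that the lower bound in (6) is the Euclidean form and not the metric $g$.

Finally, for a unit vector $e$ we have $\mathbb E\langle Ae,e\rangle=\mathbb E[\langle G,e\rangle\langle T(G),e\rangle]$. Hence
$$\mathbb EA\preceq\|\operatorname{Cov}\mu\|^{1/2}I.\tag{7}$$

## 3. An entropy inequality for the Jacobian

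A *density* is a bounded measurable map $\rho$ from $\mathbb R^d$ to the positive semidefinite matrices of a fixed size. Its mass and entropy are
$$m(\rho)=\mathbb E\operatorname{tr}\rho,\qquad H(\rho)=\mathbb E\,\Theta(\rho)-\Theta(\mathbb E\rho)\ge0 .$$
Both are homogeneous of degree one, and $H$ vanishes on constants.

For $a,b\succeq0$ we have
$$0\le\Theta(a+b)-\Theta(a)-\Theta(b)\le\log2\cdot\operatorname{tr}(a+b).$$
The first inequality follows from operator monotonicity of the logarithm, and the second from convexity of $\Theta$. Applying this both pointwise and to the means gives
$$|H(\eta+\zeta)-H(\eta)-H(\zeta)|\le m(\eta+\zeta).\tag{8}$$
In particular,
$$0\preceq\eta\preceq\omega\quad\Longrightarrow\quad H(\eta)\le H(\omega)+m(\omega).\tag{9}$$

Call a density *smooth* if it is $C^\infty$, positive definite, and constant outside a compact set. Every density is a bounded almost-everywhere limit of smooth ones.

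For smooth $\rho$, put $\rho_t=P_t\rho$ entrywise. The eigenvalues of $\rho_t$ stay in a compact subset of $(0,\infty)$, and $\mathbb E\rho_t=\mathbb E\rho$. If $\rho$ has size $d\times d$, then (5) gives $\frac d{dt}\mathbb E\operatorname{tr}(\rho_tA)=\mathbb E\operatorname{tr}(\rho_t\,LA)\ge-m(\rho)$. Therefore
$$\mathbb E\operatorname{tr}(\rho A)\le\mathbb E\operatorname{tr}(\rho_tA)+t\,m(\rho).\tag{10}$$

For a matrix-valued function $S$, write $|DS|^2=\sum_{a,b}|DS_{ab}|^2$.

**Lemma 4.** *Let $\rho$ be a smooth density and $h(t)=H(\rho_t)$. Then $h'\le0$ and*
$$h''(t)\ge4\,\mathbb E|D\sqrt{\rho_t}|^2.\tag{11}$$
*Consequently, for every $\tau>0$ there is $t\in[0,\tau]$ with*
$$\mathbb E|D\sqrt{\rho_t}|^2\le\frac{H(\rho)}{2\tau^2}.\tag{12}$$

*Proof.* Write $q=q_{\rho_t}$. Integration by parts gives $h'=-\mathbb E\,\mathcal I_t\le 0$, where
$$\mathcal I_t=\sum_{i,j}(A^{-1})_{ij}\,q(\partial_i\rho_t,\partial_j\rho_t).$$

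Fix $x_0$. Take a local $g$-orthonormal frame $(E_a)$ obtained by parallel transport along geodesics from $x_0$. Its covariant derivative and its rough Laplacian vanish at $x_0$. Put $\xi_a=E_a\rho_t$, so that $\mathcal I_t=\sum_aq(\xi_a,\xi_a)$.

Each entry of $\rho_t$ solves the heat equation. The Bochner–Weitzenböck formula therefore gives, at $x_0$,
$$(L-\partial_t)\xi_a=\sum_b\operatorname{Ric}(E_a,E_b)\,\xi_b .$$
Apply the chain rule to the function $q_\rho(\xi,\xi)$ of the pair $(\rho_t,\xi_a)$. Its second-order term is nonnegative by (F5), and $(L-\partial_t)\rho_t=0$. Hence, at $x_0$,
$$(L-\partial_t)\mathcal I_t\ge2\sum_{a,b}\operatorname{Ric}(E_a,E_b)\,q(\xi_a,\xi_b)\ge\sum_{a,b}\langle E_a,E_b\rangle\,q(\xi_a,\xi_b)=\sum_iq(D_i\rho_t,D_i\rho_t).$$
The second inequality uses (6) and the positivity of the Gram matrix $(q(\xi_a,\xi_b))_{a,b}$. The equality uses $\sum_aE_aE_a^{\mathsf T}=A^{-1}$.

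In a basis that diagonalizes $\rho_t(x_0)$, with eigenvalues $p_a$,
$$q(\xi,\xi)=\sum_{a,b}\frac{\log p_a-\log p_b}{p_a-p_b}\,\xi_{ab}^2\ge4\sum_{a,b}\frac{\xi_{ab}^2}{(\sqrt{p_a}+\sqrt{p_b})^2}.$$
This is the inequality between the logarithmic and arithmetic means of $\sqrt{p_a}$ and $\sqrt{p_b}$. The last sum is the squared Hilbert–Schmidt norm of the derivative of the square root in the direction $\xi$. Thus $(L-\partial_t)\mathcal I_t\ge4|D\sqrt{\rho_t}|^2$ everywhere, and integration gives (11).

Finally,
$$h(0)=h(\tau)-\tau h'(\tau)+\int_0^\tau t\,h''(t)\,dt\ge\int_0^\tau t\,h''(t)\,dt,$$
which gives (12). ∎

**Proposition 5.** *Every $d\times d$ density $\rho$ satisfies*
$$\mathbb E\operatorname{tr}(\rho A)\le22\sqrt{C_P\,m(\rho)\big(m(\rho)+H(\rho)\big)} .$$

*Proof.* Dilating $\mu$, we may assume $C_P=1$. Then $\mathbb EA\preceq I$ by (7). Let $K$ be the best constant in place of $22$. It is finite because $A$ is bounded, and it can be computed on smooth densities of mass one.

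Let $\rho$ be such a density and put $h=H(\rho)$. Choose $t$ by (12), with $\tau=9\sqrt{1+h}$. Write
$$\sqrt{\rho_t}=M+N,\qquad M=\mathbb E\sqrt{\rho_t}.$$
Applying (4) entrywise gives $m(N^2)\le1/162$. Also $\operatorname{tr}M^2=1-m(N^2)\le1$.

For symmetric matrices, $(a+b)^2\preceq2a^2+2b^2$. So
$$\rho_t\preceq2M^2+2N^2,\qquad N^2\preceq\omega:=2\rho_t+2M^2 .$$
We have $m(\omega)\le4$. By (9) and (8), $H(N^2)\le H(\omega)+4\le2h+8$. The definition of $K$ now gives
$$\mathbb E\operatorname{tr}(N^2A)\le K\sqrt{\frac{2h+9}{162}}\le\frac K4\sqrt{1+h}.$$
Since $M$ is constant, $\mathbb E\operatorname{tr}(M^2A)\le1$. By (10),
$$\mathbb E\operatorname{tr}(\rho A)\le9\sqrt{1+h}+2+\frac K2\sqrt{1+h}.$$
Thus $K\le11+K/2$, that is, $K\le22$. ∎

**Proof of Theorem 1 for regular $\mu$.** Assume $C_P=1$. For $\theta\in\mathbb R$, put
$$Z=\frac1k\,\mathbb E\operatorname{tr}e^{\theta A_E},\qquad \rho=\frac{e^{\theta A_E}}{kZ},\qquad a=\mathbb E\operatorname{tr}(\rho A),$$
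where $\rho$ is extended by zero on $E^\perp$. The matrix $\mathbb E\rho$ has trace one and rank $k$, so $-\Theta(\mathbb E\rho)\le\log k$. Hence $H(\rho)\le\theta a-\log Z$.

Proposition 5 gives $a^2/484\le1+H(\rho)$. Therefore
$$\log Z\le1+\theta a-a^2/484\le1+121\,\theta^2 .$$
Average $Z\le e^{1+121\theta^2}$ over $\theta\sim N(0,1/484)$. This gives
$$\frac1k\,\mathbb E\operatorname{tr}\exp(A_E^2/968)\le e\sqrt2<4 .$$
By Cauchy–Schwarz, the theorem holds with $c=1/1936$. Its last assertion follows by taking $E=\mathbb R^d$ and using Jensen's inequality. ∎

## 4. Pointwise bounds

In this section $\mu$ is regular and centered, with $\operatorname{Cov}\mu\preceq I$. Fix a unit vector $e$ and put $u=\langle Ae,e\rangle$.

Proposition 5 applies to $\rho\,ee^{\mathsf T}$ for every scalar density $\rho$. Also $Lu\ge-1$ by (5). Testing against nonnegative functions as in (10) gives
$$u\le P_tu+t.\tag{13}$$

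The next lemma is immediate from Proposition 5 and the KLS theorem. We give a proof that avoids that theorem.

**Lemma 6.** *For every $\theta>0$, $\ \log\mathbb Ee^{\theta u}\le d^{2/3}+C\theta^2$.*

*Proof.* Put $b=d^{2/3}$ and $s_0=4\sqrt d$. Suppose $\mu(S)=p=e^{-s}$ with $s\ge s_0$. By (F3) and (F4) with $r=Cs$,
$$2Cs\,\mu^+(S)\ge ps-2p\ge ps/2 .$$
So $\mu^+(S)\ge c\,\mu(S)$. Apply the coarea inequality to $f^2\circ T^{-1}$, and then Cauchy–Schwarz. We obtain a universal constant $C_0$ such that, for bounded locally Lipschitz $f\ge0$,
$$\gamma(f>0)\le e^{-s_0}\quad\Longrightarrow\quad\mathbb Ef^2\le C_0\,\mathbb E|Df|^2.\tag{14}$$

Let $K<\infty$ be the best constant in the inequality
$$\mathbb E[\rho u]\le K\sqrt{m(\rho)\big(b\,m(\rho)+H(\rho)\big)}$$
for scalar densities. Take $\rho$ smooth, with mass one and entropy $h$. Choose $t$ by (12), with $\tau=4\sqrt{C_0(b+h)}$, and put
$$\eta=\min(\rho_t,e^{s_0}),\qquad f=\sqrt{\rho_t}-\sqrt\eta .$$

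By Markov's inequality, (14) applies to $f$ and gives $\mathbb Ef^2\le1/32$. Since $f^2\le\rho_t$, (9) gives $H(f^2)\le h+1$. Hence $\mathbb E[f^2u]\le\frac K4\sqrt{b+h}$.

Next, $m(\eta)\le1$ and $H(\eta)\le s_0+1$. By Proposition 5 and (F3),
$$\mathbb E[\eta u]\le C\big(\sqrt d\,\log 2d\big)^{1/2}\le C\sqrt b .$$
Since $\rho_t\le2\eta+2f^2$, (13) gives $\mathbb E[\rho u]\le(C+K/2)\sqrt{b+h}$. Thus $K\le 2C$.

Finally, take $\rho=e^{\theta u}/\mathbb Ee^{\theta u}$. Then
$$\log\mathbb Ee^{\theta u}=\theta\,\mathbb E[\rho u]-H(\rho)\le K\theta\sqrt{b+H(\rho)}-H(\rho)\le b+K^2\theta^2/4.\qquad∎$$

**Lemma 7.** *Put $\Delta(x)=\mathbb E\langle x-G,\,T(x)-T(G)\rangle$. Then $0\le\Delta(x)\le\langle x,T(x)\rangle+d$, and for all $t,\theta>0$,*
$$u(x)\le t+\frac1\theta\log\mathbb Ee^{\theta u}+\frac{\Delta(x)}{4t\theta}.$$

*Proof.* The bounds on $\Delta$ follow from monotonicity, centering, and $\mathbb E\langle G,T(G)\rangle\le d$. Computing the energy of a straight segment gives
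$$\operatorname{dist}_g(x,x')^2\le\langle x-x',\,T(x)-T(x')\rangle .$$
Apply (F6) to $\theta u$ and integrate in $x'$ against $\gamma$. By Jensen's inequality,
$$\theta P_tu(x)\le\log\mathbb Ee^{\theta u}+\frac{\Delta(x)}{4t}.$$
Now use (13). ∎

**Upper bounds of Theorem 2 for regular $\mu$.** Normalize $\mathbb E\varphi=0$ and put $F(z)=\mathbb E\varphi(z+G)$. Then $F(0)=0$ and $\nabla F(0)=0$. By convexity,
$$-d\le\mathbb E\big[\varphi(G)+\langle T(G),z-G\rangle\big]\le\varphi(z)\le F(z).\tag{15}$$

The law of $z+G$ has entropy $|z|^2/2$ relative to $\gamma$. The entropy inequality and Lemma 6, with $\theta=d^{1/3}+|z|$, give
$$\partial_{ee}F(z)=\mathbb Eu(z+G)\le\frac1\theta\Big(\frac{|z|^2}2+\log\mathbb Ee^{\theta u}\Big)\le C(d^{1/3}+|z|).$$
Since $e$ is arbitrary, $F(z)\le C(d^{1/3}+|z|)^3$.

Fix $x$ and put $R=d^{1/3}+|x|$. By (15), the oscillation of $\varphi$ on $B(x,R)$ is at most $CR^3$. Convexity gives $|T(x)|\le CR^2$, and hence
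$$\Delta(x)\le CR^3.\tag{16}$$
Lemmas 6 and 7 with $t=\theta=R$ now give $u(x)\le CR$. ∎

**Upper bound of Theorem 3 for regular $\mu$.** Translate and dilate so that $\mu$ is centered and $C_{LS}=1$. Then $C_P\le1$ and $\operatorname{Cov}\mu\preceq I$.

Let $\rho$ be a smooth scalar density of mass one. By (11) and (4), $h(t)=H(\rho_t)$ satisfies $h''\ge2h\ge h$. So $w=h'+h$ satisfies $w'\ge w$. Since $w\le h(0)$ at all times, we must have $w\le0$. Hence $h(t)\le e^{-t}h(0)$.

Take $t=\log(1+H(\rho))$, so that $h(t)\le1$. By (13) and Proposition 5,
$$\mathbb E[\rho u]\le\log(1+H(\rho))+32 .$$
This extends by approximation to $\rho=e^{\theta u}/\mathbb Ee^{\theta u}$. For $\theta\ge1$ it gives
$$\log\mathbb Ee^{\theta u}\le\sup_{H\ge0}\big[\theta(32+\log(1+H))-H\big]\le\theta(32+\log\theta).$$
Lemma 7 with $t=1$ and $\theta=1+\Delta(x)$ gives $u(x)\le34+\log(1+\Delta(x))$. We conclude by (16). ∎

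## 5. Removing the regularity assumption

Let $\mu$ be any log-concave measure. After a translation, it is centered. Convolve it with $N(0,I/j)$ and multiply by $e^{-\delta_j|y|^2}$, where $\delta_j>0$ is so small that the remaining mass is at least $1-\frac1{2j}$. Normalize and recenter, and call the result $\mu_j$.

Each $\mu_j$ is regular. Indeed, the potential of the convolution is convex by Prékopa's theorem. Its derivatives of order at least two are, up to constants, cumulants of $j$-uniformly log-concave measures, and so they are bounded.

We have $\mu_j\to\mu$ weakly and $\operatorname{Cov}\mu_j\to\operatorname{Cov}\mu$. Both $C_P$ and $C_{LS}$ are subadditive under convolution. So (F2) gives
$$C_P(\mu_j)\le C\big(C_P(\mu)+1/j\big),\qquad C_{LS}(\mu_j)\le C\big(C_{LS}(\mu)+1/j\big).$$

By the regular case of Theorem 2 and scaling, the Brenier maps $T_j$ are uniformly bounded and uniformly Lipschitz on each ball. A subsequence converges locally uniformly to the gradient of a convex function that pushes $\gamma$ to $\mu$. By uniqueness, this limit is $T$.

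Thus $T$ is locally Lipschitz, and $\nabla T_j\to\nabla T$ weak-$*$ in $L^\infty$ of each ball. The pointwise bounds pass to the limit. So does the bound of Theorem 1, by weak lower semicontinuity, because $M\mapsto\operatorname{tr}\exp(cM_E^2)$ is nonnegative and convex. This proves all the upper bounds.

## 6. Sharpness

### 6.1. The exponential product

Let $\mu$ be the product of the densities $2^{-1/2}e^{-\sqrt2|y|}$. Then $T(x)=(\psi(x_i))_i$, where
$$\psi'(s)=\frac{e^{-s^2/2}}{\sqrt2\int_{|s|}^\infty e^{-r^2/2}dr}\ge\frac{|s|}{\sqrt2}.$$
This shows that (2) is optimal, and so are the powers of $|x|$ in Theorem 2.

### 6.2. The powers of $d$

We modify a product measure on an exponentially small set, and then compute the scaling limit of the Brenier potential.

Let $d=n+1$. Let $\pi_n$ be the product of $e^{-t}1_{t>0}\,dt$ and the standard Gaussian measure in $w\in\mathbb R^n$. Define
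$$d\nu_n\propto\exp\Big(-\big(\tfrac n4-n^{1/3}t-\tfrac12|w|^2\big)_+\Big)\,d\pi_n .$$
Up to a constant, its potential on $\{t>0\}$ is $t+\max\{\frac12|w|^2,\ \frac n4-n^{1/3}t\}$, which is convex.

The weight is at most one, and it equals one when $|w|^2\ge n/2$. So $\nu_n\le2\pi_n$ for large $n$, and $\|\nu_n-\pi_n\|_{TV}\to0$. Under $\nu_n$, let $m_n$ be the mean of $t$, and let $a_n,b_n$ be the standard deviations of $t$ and $w_1$. All three tend to $1$. By rotational symmetry in $w$, the law $\mu_n$ of
$$(Y_0,Y')=\big((t-m_n)/a_n,\ w/b_n\big)$$
is isotropic and log-concave.

Let $\varphi_n$ be its Brenier potential, with $\mathbb E\varphi_n=0$, and let $T_n=\nabla\varphi_n$. By uniqueness, $\varphi_n$ is radial in the last $n$ variables. Define
$$\Phi_n(\sigma,r)=\frac1n\,\varphi_n\big(n^{1/3}\sigma\,e_0+n^{1/2}r\,e_1\big).$$
This function is convex and $C^1$ on $\mathbb R^2$, and even in $r$. Writing $G=(G_0,G')$, its gradient pushes $\alpha_n$ to $\beta_n$, where
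$$\alpha_n=\operatorname{Law}\big(n^{-1/3}G_0,\ n^{-1/2}|G'|\big),\qquad \beta_n=\operatorname{Law}\big(n^{-2/3}Y_0,\ n^{-1/2}|Y'|\big).$$

**Compactness.** Inequality (15) does not need regularity, and it gives $\Phi_n\ge-2$ and $\Phi_n(0)\le0$. Theorem 2 then gives $\Phi_n(\sigma,0)\le C(1+|\sigma|)^3$.

For $z\perp e_0$, we use (15), convexity of $F$, the entropy inequality and $\nu_n\le2\pi_n$ to get
$$\varphi_n(z)\le\mathbb E\langle T_n(G+z),z\rangle\le\frac{|z|^2}2+\log\int e^{\langle y,z\rangle}d\mu_n\le1+C|z|^2 .$$
So $\Phi_n(0,r)\le1+Cr^2$. By convexity, the $\Phi_n$ are locally uniformly bounded. Pass to a subsequence that converges locally uniformly to some $\Phi$, and let $\Psi=\Phi^*$ be its Legendre transform.

**Rates.** The *rate* of $(\alpha_n)$ at a point $p$, at speed $v_n$, is
$$\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\ \Big(-\frac1{v_n}\log\alpha_n(B(p,\varepsilon))\Big),$$
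and similarly for $(\beta_n)$. Put
$$J(r)=\frac{r^2}2-\log r-\frac12,\qquad W(\tau,s)=\max\Big\{\frac{s^2}2,\ \frac14-\tau\Big\}-\log s-\frac12$$
for $r,s>0$ and $\tau\ge0$, and set both equal to $+\infty$ otherwise. The function $W$ is convex and lower semicontinuous, and $W(\tau,s)\ge J(s)$.

The explicit densities give the following rates. They are unchanged if $\limsup$ is replaced by $\liminf$.

| speed | $\alpha_n$ at $(\sigma,r)$ | $\beta_n$ at $(\tau,s)$ |
|---|---|---|
| $n$ | $J(r)$ | $W(\tau,s)$ |
| $n^{2/3}$ | $\sigma^2/2$ if $r=1$; otherwise $\infty$ | $\tau$ if $s=1$ and $\tau\ge0$; otherwise $\infty$ |

Since $\nabla\Phi_n$ pushes $\alpha_n$ to $\beta_n$, two comparisons hold at either speed.

(i) If $\Phi$ is differentiable at $p$, the rate of $\beta_n$ at $\nabla\Phi(p)$ is at most the rate of $\alpha_n$ at $p$. Indeed, $p_n\to p$ implies $\nabla\Phi_n(p_n)\to\nabla\Phi(p)$ [Ro, Theorem 24.5].

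(ii) If $\Psi$ is differentiable at $q$, the rate of $\alpha_n$ at $\nabla\Psi(q)$ is at most the rate of $\beta_n$ at $q$. Indeed, $\nabla\Phi_n(p_n)\to q$ forces $p_n$ to converge to $\nabla\Psi(q)$, the unique minimizer of $\Phi-\langle q,\cdot\rangle$.

**Step 1: an inequality for all subgradients.** Every subgradient of $\Phi$ is a convex combination of limits of nearby gradients [Ro, Theorem 25.6]. So (i) at speed $n$ and the convexity of $W$ give
$$W(\tau,s)\le J(r)\qquad\text{whenever }r>0\text{ and }(\tau,s)\in\partial\Phi(\sigma,r).\tag{17}$$
Since $J$ vanishes only at $1$, it follows that $\partial\Phi(\sigma,1)=\partial f(\sigma)\times\{1\}$, where $f=\Phi(\cdot,1)$.

**Step 2: the line $s=1$.** By Step 1, $\Phi$ is differentiable at $(\sigma,1)$ whenever $f$ is differentiable at $\sigma$. There, (i) at speed $n^{2/3}$ gives $0\le f'(\sigma)\le\sigma^2/2$. Taking one-sided limits, we get $\partial f(\sigma)\subset[0,\sigma^2/2]$ for every $\sigma$.

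Fix $\tau,\varepsilon>0$ and consider the compact set
$$K_\varepsilon=\{\sigma^2/2\le\tau+\varepsilon,\ |r-1|\le\varepsilon\}.$$
Its complement has $\alpha_n$-measure at most $\exp(-n^{2/3}(\tau+\varepsilon-o(1)))$. For large $n$, this is less than $\beta_n(B((\tau,1),\varepsilon))$. So $\nabla\Phi_n$ maps some point of $K_\varepsilon$ into this ball.

Let $n\to\infty$ and then $\varepsilon\to0$. We find $\sigma$ with $\sigma^2/2\le\tau$ and $\tau\in\partial f(\sigma)$. Hence $\sigma^2/2=\tau$, and $\sigma>0$ because $\partial f(0)=\{0\}$. Therefore
$$(\sqrt{2\tau},1)\in\partial\Psi(\tau,1)\qquad(\tau>0).\tag{18}$$
As $\Psi$ is convex and even in $s$, it is finite on $(0,\infty)\times[-1,1]$.

**Step 3: the axis $s=0$.** At almost every $(\tau,s)\in(0,\infty)\times(0,1)$, the function $\Psi$ is differentiable. Put $r=\partial_s\Psi(\tau,s)$. By (ii), $J(r)\le W(\tau,s)$, so $r>0$. By (17), $J(r)=W(\tau,s)$. By (18) and convexity, $r\le1$.

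Put $\kappa=(\frac14-\tau)_+$. Since $J$ is injective on $(0,1]$, the equation $J(r)=W(\tau,s)$ is equivalent to
$$s=r\exp\big((\kappa-r^2/2)_+\big).$$
This defines an increasing bijection of $[0,1]$. Therefore
$$\Psi(\tau,1)-\Psi(\tau,0)=\int_0^1r\,ds=1-\int_0^1s\,dr=\frac32+\kappa-e^\kappa .$$
This holds for almost every $\tau>0$, and hence for all $\tau>0$ by continuity. Together with (18), it gives
$$\frac d{d\tau}\Psi(\tau,0)=\sqrt{2\tau}+1-e^{1/4-\tau}\qquad(0<\tau<\tfrac14).$$
The right side has positive derivative, and it vanishes at a unique $\tau_0\in(0,\frac14)$.

**Conclusion.** By evenness, $\Phi(\cdot,0)$ is the Legendre transform of $\Psi(\cdot,0)$. So it is smooth near $0$, with
$$\partial_\sigma\Phi(0,0)=\tau_0>0,\qquad c_0:=\partial^2_\sigma\Phi(0,0)>0 .$$
Its derivative near $0$ does not depend on the subsequence. Hence, for all small $\sigma$, along the full sequence,
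$$n^{-2/3}\big\langle T_n(n^{1/3}\sigma e_0),e_0\big\rangle\longrightarrow\partial_\sigma\Phi(\sigma,0).$$
For each sufficiently small $\varepsilon>0$ and all large $n$, it follows that
$$|T_n(0)|\ge\frac{\tau_0}2\,n^{2/3},\qquad \frac{|T_n(\varepsilon n^{1/3}e_0)-T_n(0)|}{\varepsilon n^{1/3}}\ge\frac{c_0}2\,n^{1/3}.$$
This completes the proof of Theorem 2. ∎

### 6.3. Logarithmic growth

Let $\mu\propto e^{-\|y\|_\infty^2/2}dy$ on $\mathbb R^2$. Then
$$\mu(\|y\|_\infty\ge s)=e^{-s^2/2}=\gamma(|x|\ge s).$$
Consider the positively homogeneous map that sends the unit circle to the boundary of $[-1,1]^2$ at constant speed. It is Lipschitz and pushes $\gamma$ to $\mu$, so $C_{LS}(\mu)<\infty$.

Let $R$ be large. We claim that
$$\big|\,\|T(x)\|_\infty-|x|\,\big|\le C\sqrt{\log R}\qquad(|x|\le2R).\tag{19}$$
The proof adapts the monotonicity argument of [CF]. Put $y=T(x)$ and $\eta=R^{-2}$. Theorem 2 gives $|y|\le CR^2$.

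Choose a signed coordinate vector $v$ with $\langle y,v\rangle=\|y\|_\infty$. For $x'\in B(x+v,\eta)$, monotonicity gives
$$\|T(x')\|_\infty\ge\frac{1-2\eta}{1+2\eta}\|y\|_\infty\ge\|y\|_\infty-C .$$
Comparing masses, we get
$$\exp\big(-\tfrac12(\|y\|_\infty-C)_+^2\big)\ge\gamma(B(x+v,\eta))\ge c\,\eta^2e^{-(|x|+2)^2/2}.$$

Conversely, suppose $x\ne0$ and $T(x')\in B(y+x/|x|,\eta)$. Monotonicity gives $|x'|\ge|x|-C$. Hence
$$\exp\big(-\tfrac12(|x|-C)_+^2\big)\ge c\,\eta^2e^{-(\|y\|_\infty+2)^2/2}.$$
These two inequalities prove (19).

The potential $\varphi$ has the symmetries of the square. By monotonicity, $T_1\ge T_2\ge0$ on $\{x_1\ge x_2\ge0\}$, so $\partial_1\varphi=\|T\|_\infty$ there. Put $h=R^{2/3}$. Using (19) and $\varphi(h,h)\ge\varphi(h,0)$, we obtain
$$\varphi(R,h)-\varphi(R,0)\ge\int_h^R\big(\sqrt{s^2+h^2}-s\big)\,ds-CR\sqrt{\log R}\ge c\,h^2\log R .$$
Since $\partial_2\varphi(R,0)=0$, the Lipschitz constant of $T$ on $B(0,2R)$ is at least $c\log R$. This completes the proof of Theorem 3. ∎
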